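\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\title{The CKP prepotential in flat coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{The prepotential of a homogeneous point}

Let $n\ge2$, $\alpha'=n+1-\alpha$ and $\eta=\sum_\alpha E_{\alpha\alpha'}$. A function $F$ of the flat coordinates $x^1,\dots,x^n$ solves the WDVV equations if its third derivatives obey
\[
\sum_\gamma F_{\alpha\beta\gamma}F_{\gamma'\delta\rho}=\sum_\gamma F_{\alpha\delta\gamma}F_{\gamma'\beta\rho},\qquad F_{1\alpha\beta}=\eta_{\alpha\beta}.
\]
Building on \cite{LM}, \cite{L}, Aratyn and van de Leur \cite{AL} obtain quasi-homogeneous solutions from the homogeneous points $N(z)\C[z]^n$ of the Grassmannian of the $n$-component CKP hierarchy. Here $N(z)=Nz^{-\mu}$, the entries of $\mu={\rm diag}(\mu_1,\dots,\mu_n)$ are integers with $\mu_{\alpha'}=-\mu_\alpha$, and the columns $n_\alpha$ of $N=(n_{i\alpha})$ satisfy
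\begin{equation}\label{N}
n_\alpha^Tn_\beta=(-1)^{\mu_\alpha}\delta_{\beta\alpha'} .
\end{equation}
We allow either sign of $\mu_1$.

Their construction is as follows. Put $U={\rm diag}(u_1,\dots,u_n)$. The wave function provides the unique polynomial $P=I+O(z^{-1})$ in $z^{-1}$ for which
\begin{equation}\label{Phi}
\Phi(z)=P\,e^{zU}N(z)=\Phi^{(0)}+z\Phi^{(1)}+\cdots,\qquad \Phi(z)\,\eta\,\Phi(-z)^T=I .
\end{equation}
Let $h$ be the first column of $\Phi^{(0)}$ and let $\phi(z)=\Phi(z)^Th=\sum_j\phi^{(j)}z^j$. The flat coordinates and the prepotential (see also \cite{AKV}) are
\begin{equation}\label{F}
x^\alpha=\phi^{(1)}_{\alpha'},\qquad F=-\frac12\phi_1^{(3)}+\frac12\sum_\alpha x^\alpha\phi^{(2)}_\alpha .
\end{equation}
They are rational in the canonical coordinates $u$, and $x^\alpha$ is homogeneous of degree $1+\mu_1-\mu_\alpha$. We also use the standard relations \cite{Du}, \cite{L}
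\begin{equation}\label{std}
\frac{\partial x^\alpha}{\partial u_i}=h_i\Phi^{(0)}_{i\alpha'},\qquad
\frac{\partial^2\phi^{(j+1)}}{\partial x^\alpha\partial x^\beta}=\sum_\gamma F_{\alpha\beta\gamma'}\frac{\partial\phi^{(j)}}{\partial x^\gamma}.
\end{equation}
Thus the $x^\alpha$ are local coordinates at a generic $u$ precisely when no $h_i$ vanishes identically. We then call $N$ \emph{admissible}.

The WDVV equations concern $F$ as a function of $x$. The passage from $u$ to $x$ is left open in \cite{AL}, already for the example $\mu=(2,0,-2)$. The sequel \cite{AL2} gives Wronskian formulas for $n=3$, again in canonical coordinates, and relates them to rational solutions of Painlev\'e VI (cf.\ \cite{Ma}). In \cite{FLS} the infinitesimal loop group action on the CKP solutions is written in flat coordinates and identified with that of Givental \cite{Gi}. Explicit work on algebraic prepotentials, such as \cite{FVW}, concerns a different class, attached to Coxeter groups. To our knowledge the problem of \cite{AL} has remained open. We answer it in every dimension and for every $\mu$. Throughout, ``generic'' means outside a nowhere dense algebraic subset.

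\begin{theorem}\label{main}
{\rm(a)} For every $\mu$ and every admissible $N$, the function $F(x)$ is algebraic. Its branches are exactly the critical values of the explicit polynomial \eqref{G}.

{\rm(b)} A generic $N$ is admissible. For generic $N$, the function $F(x)$ can be expressed by radicals if and only if
\[
n=2,\qquad\text{or}\qquad \mu_1\in\{0,-1\}\ \text{ and }\ \mu_2^2+\dots+\mu_{n-1}^2\le4 .
\]
It is rational if and only if $\mu_1\in\{0,-1\}$ and $\mu_2=\dots=\mu_{n-1}=0$.

{\rm(c)} Let $\mu=(k,0,\dots,0,-k)$ with $k\ge1$. If $\sum_{i\in I}n_{i1}^2\ne0$ for all nonempty proper subsets $I\subset\{1,\dots,n\}$, then $F(x)$ has degree
\begin{equation}\label{deg}
D=(2k+1)\,[s^{n-2}]\;(1+s)^{n-2}\prod_{j=1}^k\frac{1+js}{1-js},
\end{equation}
where $[s^{n-2}]$ denotes the coefficient of $s^{n-2}$. For $n\ge3$ there is no admissible $N$ for which $F(x)$ can be expressed by radicals.

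{\rm(d)} For $\mu=(2,0,-2)$ the degree is $35$ for every admissible $N$, and the Galois group is $S_{35}$ for generic $N$.
\end{theorem}

An algebraic function with nonsolvable monodromy group is not representable by quadratures either \cite{Kh}. So in the negative cases, allowing exponentials, logarithms and integrals does not help.

The order of the entries of $\mu$ matters. In \cite{AL} a rational prepotential is quoted from \cite{LM} for $\mu_1=-\mu_n=1$. With the convention \eqref{F} the rational case is $\mu_1=-1$. For $\mu_1=1$, formula \eqref{deg} gives $D=3(2^{n-1}-1)$.

\section{The flat coordinates}

On vector polynomials $Q,v\in\C[t]^n$ define the symmetric form
\[
\langle Q,v\rangle=\sum_{i=1}^n\int_0^{u_i}Q_i(t)v_i(t)\,dt .
\]
For $p\in\mathbb Z$ put $f_{\alpha,p}=n_\alpha t^{\mu_\alpha+p}/(\mu_\alpha+p)!$, read as $0$ if $\mu_\alpha+p<0$. Let $\V$ be the finite dimensional span of the $f_{\alpha,p}$ with $p<0$, and let $\tau(u)$ be the Gram determinant of the form on $\V$. Write $q\in\V$ as $\sum q^\alpha_pf_{\alpha,p}$, with $q_p^\alpha=0$ whenever $f_{\alpha,p}=0$. Set
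\[
Q=f_{1,1}-\sum_\alpha x^\alpha f_{\alpha,0}+q,\qquad \ell(q)=q^n_{-2}+\sum_\alpha x^\alpha q^{\alpha'}_{-1},
\]
and
\begin{equation}\label{G}
\G(x;q,u)=\frac12\sum_{i=1}^n\int_0^{u_i}Q_i(t)^2dt+\ell(q).
\end{equation}
For fixed $x$, the critical points $(q,u)\in\V\times\C^n$ are the solutions of
\begin{equation}\label{E}
Q_i(u_i)=0\quad(1\le i\le n),\qquad \langle Q,v\rangle=-\ell(v)\quad(v\in\V).
\end{equation}
At a solution the Jacobian matrix of \eqref{E} is block triangular, with determinant $\pm\tau(u)\prod_iQ_i'(u_i)$. We call a solution of a square system \emph{regular} if its Jacobian is nonzero.

The idea that the loop group acts on genus zero potentials by taking critical values is due to Givental \cite{Gi}, and \eqref{G} is a finite dimensional form of it. We give a direct proof, since we also need to know that there are no spurious critical points.

For fixed $u$, attach to any $Q\in\C[t]^n$ a Laurent series $g=g_Q$ and vectors $c_p=c_p(Q)$ by
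\[
g_i(z)=e^{-zu_i}\sum_{j\ge0}Q_i^{(j)}(u_i)z^{1-j},\qquad g(z)=N(z)\sum_pc_pz^{1-p}.
\]
Repeated integration by parts gives
\[
z^{-2}g_i=\sum_{j\ge0}Q_i^{(j)}(0)z^{-1-j}-\int_0^{u_i}e^{-zt}Q_i(t)\,dt .
\]
Comparing first the negative and then the nonnegative powers of $z$, and using \eqref{N}, we find
\begin{equation}\label{dict}
Q=\sum_{\alpha,p}c_p^\alpha f_{\alpha,p},\qquad
\langle Q,f_{\alpha,p}\rangle=(-1)^{p+1}c^{\alpha'}_{-1-p}\quad\text{if }\mu_\alpha+p\ge0 .
\end{equation}
So prescribing all $c_p$ with $p\ge0$ amounts to prescribing $Q$ modulo $\V$ together with the linear form $\langle Q,\cdot\rangle$ on $\V$. In particular, the solutions of \eqref{E} correspond bijectively to the pairs $(u,g)$ with
\begin{equation}\label{cone}
e^{zU}g\in\C[z^{-1}]^n,\qquad N(z)^{-1}g=e_1-zx+O(z^2),
\end{equation}
where $e_1,\dots,e_n$ is the standard basis.

\begin{lemma}\label{tau}
For every $N$ we have $\tau\not\equiv0$. The matrices $P$ and $\Phi$ exist and are regular wherever $\tau\neq0$.
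\end{lemma}
\begin{proof}
Order the columns with $\mu_\alpha>0$ by decreasing $\mu_\alpha$. Adding multiples of earlier columns to later ones preserves $\V$. To study $\tau$ we may therefore assume that their first nonzero entries lie in distinct rows $i(\alpha)$. Take $u_i=\epsilon^i$ and the basis $n_\alpha t^au_{i(\alpha)}^{-a-1/2}$, $0\le a<\mu_\alpha$. As $\epsilon\downarrow0$ the Gram matrix tends to a block diagonal matrix whose blocks are nonzero multiples of the Hilbert matrices $(1/(a+b+1))$. Hence $\tau\not\equiv0$.

Let $\tau(u)\ne0$. By \eqref{dict}, for each $i$ there is a unique $Q\in\V$ such that $N(z)^{-1}(e^{-zu_i}e_i+z^{-2}g_Q)$ is a power series. These series form the columns of a matrix $C(z)$, and $A=e^{zU}N(z)C=I+O(z^{-1})$ is a polynomial in $z^{-1}$. The product $A(-z)^TA(z)=C(-z)^T\eta\, C(z)$ is a power series, so it equals $I$. Then $P=A(-z)^T$ and $\Phi=C^{-1}$ satisfy \eqref{Phi}.
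\end{proof}

\begin{theorem}\label{crit}
Let $N$ be admissible. For generic $x$ all solutions of \eqref{E} are regular, and they correspond bijectively to the points $u$ with $x(u)=x$. At each of them $\G=F(u)$. Moreover $\C(x,F)=\C(u)$.
\end{theorem}
\begin{proof}
Suppose that \eqref{cone} holds and $\tau(u)\ne0$. The vector $Pe^{zU}g=\Phi N(z)^{-1}g$ is both a polynomial in $z^{-1}$ and a power series, so it equals $h$. Thus
\begin{equation}\label{gphi}
N(z)^{-1}g=\Phi(z)^{-1}h=\eta\,\phi(-z),
\end{equation}
which gives $x=x(u)$ and $Q_i'(u_i)=h_i$. Conversely, \eqref{gphi} defines a solution of \eqref{cone}.

By \eqref{E}, $2\G=\langle Q,Q-q\rangle+\ell(q)$. By \eqref{dict}, the term $x^\alpha c^{\alpha'}_{-1}$ occurs in the first summand if $\mu_\alpha\ge0$ and in the second otherwise. Likewise $c^n_{-2}$ occurs in the first if $\mu_1\ge-1$ and in the second otherwise. There are no other terms, so $2\G=c^n_{-2}+\sum x^\alpha c_{-1}^{\alpha'}=2F$ by \eqref{gphi}.

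Next suppose that solutions with $\tau=0$ exist for generic $x$. Then locally one of them is holomorphic in $x$. Differentiate the second equation of \eqref{E}. The derivatives of the $u_i$ drop out because $Q_i(u_i)=0$, and we get
\[
\langle\partial q/\partial x^\alpha-f_{\alpha,0},v\rangle=-v^{\alpha'}_{-1}.
\]
If $v$ lies in the radical $\V^0$ of the form on $\V$, this and \eqref{dict} give $c_{-1}(v)=0$. Now $\V^0$ consists of the $v\in\C[t]^n$ with $c_p(v)=0$ for all $p\ge0$. The primitive $\tilde v_i=\int_{u_i}^tv_i$ has $c_p(\tilde v)=c_{p-1}(v)$, so it lies in $\V^0$ too. Since the degrees in $\V$ are bounded, $\V^0=0$, contrary to $\tau=0$. For generic $x$ we also have $\prod h_i\ne0$ at every solution, since the image of a hypersurface is not dense. This proves regularity.

Finally, $K=\C(x,F)$ is a subfield of the finite extension $\C(u)$ of $\C(x)$, so it is stable under the $\partial/\partial x^\alpha$. An element of $\C(u)$ whose derivatives lie in $K$ differs from its normalized trace to $K$ by a constant, and so lies in $K$. By \eqref{std} and induction, $K$ contains the entries of all $\phi^{(j)}$, hence all coefficients of $g_i=e^{-zu_i}a_i(z^{-1})$. Here $a_i$ is a nonzero polynomial. If $\tilde u_i$ is a conjugate of $u_i$ over $K$, then $e^{z(u_i-\tilde u_i)}$ is rational in $z$. So $\tilde u_i=u_i$, and $K=\C(u)$.
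\end{proof}

This proves Theorem \ref{main}(a). The degree $D$ of $F$ is the generic number of solutions of \eqref{E}. Its Galois group $\Gamma$ over $\C(x)$ is the monodromy group of these solutions (see \cite{Ha}).

Dubrovin's inversion \cite[Appendix B]{Du} takes a simple form in \eqref{cone}. Replace $\mu_1,\mu_n,n_1,n_n$ by $-1-\mu_1,\,1+\mu_1,\,n_n,\,-n_1$. The product $g(-z)^Tg(z)$ has no $z^2$ term, so $c^n_{-1}=\frac12\sum x^\alpha x^{\alpha'}$. Hence $g\mapsto-g/x^n$ maps the solutions at $x$ bijectively to the solutions for the new data at
\[
\hat x^1=\frac{\sum x^\alpha x^{\alpha'}}{2x^n},\qquad \hat x^\alpha=-\frac{x^\alpha}{x^n}\quad(1<\alpha<n),\qquad\hat x^n=-\frac1{x^n}.
\]
This substitution is birational, so it preserves admissibility, $D$ and $\Gamma$. From now on we assume $\mu_1\ge0$.

\section{The degree}

Let $\mu=(k,0,\dots,0,-k)$ with $k\ge1$. In this section $1<\alpha<n$. Put $b_i=n_{i1}^2$, so that $\sum b_i=0$, and
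\[
\nu(p)=\sum_ib_i\int_0^{u_i}p(t)\,dt,\qquad \tau_j=\det\big(\nu(t^{a+b})\big)_{0\le a,b<j},\qquad\tau_0=1.
\]
Then $\tau$ is a constant multiple of $\tau_k$. Such moment determinants are familiar from Schlesinger transformations, see e.g.\ \cite{MT}. We have $Q=n_1R(t)-\sum x^\alpha n_\alpha$, where
\[
\pi(t):=k!\,R'(t)=t^k-kx^1t^{k-1}+\cdots .
\]
Pair the vector $(Q_i(u_i))$ with the columns of $N$, and integrate the remaining equations of \eqref{E} by parts. One equation fixes $R(0)$. The others become
\begin{equation}\label{orth}
\begin{gathered}
\nu(t^j\pi)=0\quad(0\le j<k),\\
\xi_\alpha:=\sum_in_{i\alpha}n_{i1}\int_0^{u_i}\pi\,dt=k!\,x^{\alpha'},\qquad \xi:=\nu(t^k\pi)=k!^2x^n .
\end{gathered}
\end{equation}
So $\pi$ is the monic orthogonal polynomial of $\nu$, and
\begin{equation}\label{hx}
h_i=n_{i1}\pi(u_i)/k!,\qquad \tau_{k+1}=\xi\,\tau_k .
\end{equation}
If $b_i\neq0$, $u_i=1$ and the other $u_j$ vanish, then $\pi$ is a Legendre polynomial for $[0,1]$ and $\pi(1)\neq0$. Hence $N$ is admissible if and only if all $b_i\ne0$.

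The system \eqref{orth} is invariant under simultaneous translation of $t$ and $u$, which shifts $x^1$. To count solutions we may therefore impose $u_n=0$ and let $\pi=\sum\pi_jt^j$ be any monic polynomial of degree $k$. Assume for the rest of this section that no nonempty proper subsum of the $b_i$ vanishes.

\begin{lemma}\label{nozero}
Suppose that the $u_i$ are not all equal. Let $\pi\ne0$ have degree at most $k$, with $\nu(t^j\pi)=0$ for $j<k$ and all $\xi_\alpha=0$. Then $\pi_k\xi\ne0$.
\end{lemma}
\begin{proof}
The vector $(n_{i1}\int_0^{u_i}\pi)_i$ is orthogonal to $n_1,\dots,n_{n-1}$, so it is a multiple of $n_1$. Thus $\pi$ has a primitive $R$ vanishing at all $u_i$. Let $R$ have degree $d$ and $m$ distinct roots. If $\pi_k\xi=0$, then $\nu(p\pi)=0$ for $\deg p\le d-1$. Since $\nu((pR)')=0$ for all $p$, we get $\nu(pR)=0$ for $\deg p\le d-2$.

The polynomials $T$ with $T'=pR$ and $\deg p\le m-2$ form a space of dimension $m$, and they have degree less than $d+m$. If such a $T$ vanishes at all roots of $R$, it has $d+m$ zeros counted with multiplicity, so $T=0$. We may therefore choose $T$ equal to $1$ at $u_1$ and to $0$ at the other roots. Then $0=\nu(T')=\sum_{i:\,u_i=u_1}b_i$, a contradiction.
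\end{proof}

Let $(\C^*)^2$ act on the pairs $(u,\pi)$ with $u_n=0$, $u\ne0$, $\pi\ne0$ and $\deg\pi\le k$ by $u\mapsto\lambda u$, $\pi(t)\mapsto\kappa\pi(t/\lambda)$. The quotient $\mathcal P$ is a $\mathbb P^k$-bundle over $\mathbb P^{n-2}$. The functions $\pi_j$, $\nu(t^j\pi)$ and $\xi_\alpha$ have weights $\kappa\lambda^{-j}$, $\kappa\lambda^{j+1}$ and $\kappa\lambda$, so they are sections of line bundles on $\mathcal P$. Let $\mathcal Z$ be the zero scheme of the $k+n-2$ sections $\nu(t^j\pi)$, $j<k$, and $\xi_\alpha$.

By Lemma \ref{nozero}, $\mathcal Z$ lies in the open set $\pi_k\xi\ne0$. The affine variety $\mathcal S=\{\pi_k=\xi=1\}$ is an unramified cover of this open set, of degree $2k+1$. Since $\mathcal Z$ is compact, it is finite, and its length is a Chern number. Let $H$ and $\zeta$ be the classes of the line bundles of weights $\lambda$ and $\kappa$. The relations $H^{n-1}=0$ and $\prod_{j=0}^k(\zeta-jH)=0$ give
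\[
\int_{\mathcal P}H^{n-2-a}\zeta^{k+a}=[s^a]\prod_{j=1}^k(1-js)^{-1}.
\]
The length of $\mathcal Z$ is therefore
\[
\int_{\mathcal P}(\zeta+H)^{n-2}\prod_{j=1}^k(\zeta+jH)=[s^{n-2}]\,(1+s)^{n-2}\prod_{j=1}^k\frac{1+js}{1-js}.
\]
So for $(\xi_\alpha,\xi)=(0,1)$ the number of solutions of \eqref{orth}, with multiplicity, is the right hand side of \eqref{deg}.

No solution escapes to infinity as $(\xi_\alpha,\xi)\to(0,1)$. Indeed, along a sequence of such solutions the invariants $\xi_\alpha^{2k+1}/(\pi_k^k\xi^{k+1})$ tend to $0$. Every limit point in $\mathcal P$ thus lies in $\mathcal Z$, where $\pi_k\xi\ne0$, and the sequence has a limit point in $\mathcal S$. By conservation of number the count is the same for all nearby $(\xi_\alpha,\xi)$. For generic values, Theorem \ref{crit} gives $\tau\prod h_i\ne0$ at every solution, so all of them are simple. This proves \eqref{deg}.

\section{The case $n=3$}

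Let $\mu=(k,0,-k)$ with $k\geq1$, and let $N$ be admissible. The condition on the subsums is now automatic, and
\[
D=(2k+1)(k^2+k+1)=k^3+(k+1)^3 .
\]
The function $X=(x^2)^{2k+1}/(x^3)^{k+1}$ depends only on $s=(u_1-u_3)/(u_2-u_3)$, while $\lambda=(x^2)^2/x^3$ is translation invariant of degree $1$. Hence $\C(u)=\C(x^1,\lambda,s)$ and $\C(x)=\C(x^1,\lambda,X)$. So the rational function $X(s)$ has degree $D$ and monodromy group $\Gamma$. By \eqref{std}, a point with $\tau x^2x^3\ne0$ and some $h_i=0$ is a critical point of $X$.

As binary forms in $u_1-u_3$ and $u_2-u_3$, the polynomials $\tau_j$ and $\chi=\tau_k\xi_2$ have degrees $j^2$ and $k^2+k+1$. By \eqref{orth} and \eqref{hx},
\begin{equation}\label{X}
X={\rm const}\cdot\frac{\chi^{2k+1}}{\tau_k^{\,k}\,\tau_{k+1}^{\,k+1}} .
\end{equation}
The numerator has degree $D$, so nothing cancels.

\begin{lemma}\label{poles}
The forms $\tau_j$ have only simple zeros on $\mathbb P^1$, and consecutive ones have no common zero.
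\end{lemma}
\begin{proof}
At a common zero there is a $d\ge0$ with $\tau_d\ne0=\tau_{d+1}=\tau_{d+2}$. The $u_i$ are distinct there, for otherwise $\nu$ is a nonzero multiple of the integral over a segment and no $\tau_j$ vanishes. Let $p$ be the monic orthogonal polynomial of degree $d$. From $\tau_{d+1}=\tau_d\,\nu(p^2)=0$, and then from $\tau_{d+2}=-\tau_d\,\nu(tp^2)^2=0$, we see that $p$ is orthogonal to all polynomials of degree at most $d+1$. Hence
\[
\sum_ib_iu_i^jp(u_i)^2=\nu\big((t^jp^2)'\big)=0,\qquad j=0,1,2,
\]
and all $p(u_i)$ vanish. This is absurd for $d=0$. For $d\ge1$, by \eqref{hx}, it contradicts the invertibility of $\Phi^{(0)}$ for $\mu=(d,0,-d)$.

The form $\tau_1$ is linear. For $j\ge1$, the ratio $\tau_{j+1}/\tau_j$ is a multiple of the coordinate $x^3$ for $\mu=(j,0,-j)$, and $dx^3=\sum h_i^2du_i\ne0$ where $\tau_j\ne0$. So the zeros of $\tau_{j+1}$ are simple.
\end{proof}

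Thus $X$ has $k^2$ poles of order $k$ and $(k+1)^2$ poles of order $k+1$. For a rational function $Y$, let $\rho(Y)$ be its total ramification over $\C^*$. By the Riemann--Hurwitz formula, $\rho(Y)+2$ is the number of its distinct zeros and poles. In particular
\begin{equation}\label{rho}
\rho(X)\le3k(k+1).
\end{equation}
Since $\sum b_i=\sum b_iR(u_i)=0$, we may define
\begin{equation}\label{y}
y=\frac{R(u_1)-R(u_3)}{b_2}=\frac{R(u_2)-R(u_1)}{b_3}=\frac{R(u_3)-R(u_2)}{b_1}.
\end{equation}
It is a nonzero constant multiple of $x^2$, because $n_{i1}R(u_i)=n_{i2}x^2$. So $X$ is proportional to $y^{2k+1}/\xi^{k+1}$, which is unchanged by cyclic relabelling of the pairs $(b_i,u_i)$.

The next proof follows the method of Ritt \cite{Ri}.

\begin{theorem}\label{three}
For $\mu=(k,0,-k)$ with $k\ge1$, and for every admissible $N$, the group $\Gamma$ is not solvable.
\end{theorem}
\begin{proof}
Suppose it is. Write $X=Y\circ W$ with $Y$ indecomposable of degree $m>1$. The monodromy group of $Y$ is primitive and solvable. By Galois' theorem it consists of affine maps of a vector space $\mathbb F_p^a$ with $p^a=m$. The prime $p$ divides $D$, so it is odd. Every element other than the identity fixes at most $m/p\le m/3$ points. Over each value, the ramification of $X$ is at least $D/m$ times that of $Y$.

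Let $k\ge2$, and let $\sigma$ be the local monodromy of $Y$ at $\infty$. Each of its cycles has length dividing $k$ or $k+1$. The fixed sets of $\sigma^k$ and $\sigma^{k+1}$ therefore cover $\mathbb F_p^a$, so one of these two powers is the identity. All poles of $X$ of the other order then lie over simple poles of $Y$. Hence $\sigma$ fixes a proportion at least $k^3/D$ of the points. This exceeds $1/p$: it is $8/35$ for $k=2$, where $p\ge5$; it is $27/91$ for $k=3$, where $p\ge7$; and it exceeds $1/3$ for $k\ge4$. So $\sigma=1$, whence $\rho(Y)\ge m-1$ and $\rho(X)\ge2D/3$. But \eqref{rho} gives $\rho(X)<3D/5$.

Let $k=1$, so that $D=9$. As $X$ has a simple pole, so has $Y$, and therefore $\rho(Y)\ge1$. Over some point of $\C^*$ the ramification of $Y$ is then at least $m/3$, and that of $X$ is at least $3$. We show that this does not happen.

Two critical points of $X$ are given by $\pi=t$, $u_3=0$, $u_1^2=b_2$, $u_2^2=-b_1$. There $\tau\neq0$, $y=\frac12$ and $3\xi=b_1b_2(u_1-u_2)$. The values of $w=9\xi^2$, which are proportional to $1/X$, are
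\[
w=b_1^2b_2^2\big(b_2-b_1\pm2\sqrt{-b_1b_2}\big).
\]
They are distinct, and with $B=b_1b_2b_3$ they are the roots of
\[
b_3^3w^2/B^2-2b_3(b_2-b_1)w+b_3B^2=0 .
\]
In particular they are nonzero. Cyclic relabelling gives six critical points in all. By \eqref{rho} they are simple and there are no others over $\C^*$. Ramification $3$ over one value would thus require a common root of the three cyclic versions of this equation. Their sum is $3w^2/B=0$, since $\sum b_i^3=3B$, so there is none.
\end{proof}

\section{The Galois group}

We now treat arbitrary $\mu$ by degeneration. Let $\mathcal E$ be a square polynomial system depending polynomially on parameters. Over a dense Zariski open set of parameters its regular solutions form a finite covering. Denote its degree by $D(\mathcal E)$ and its monodromy group by $\Gamma(\mathcal E)$.

\begin{lemma}\label{limit}
Let $\mathcal E_\epsilon$ arise from a system $\mathcal F_\epsilon$ by a polynomial substitution for the parameters, an invertible affine change of the unknowns and a rescaling of the equations. Suppose that $\mathcal E_\epsilon\to\mathcal E_0$ coefficientwise, with bounded degrees. Then for small $\epsilon$ we have $D(\mathcal F_\epsilon)\ge D(\mathcal E_0)$, and $\Gamma(\mathcal E_0)$ is a subquotient of $\Gamma(\mathcal F_\epsilon)$.
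\end{lemma}
\begin{proof}
Choose finitely many loops that generate $\Gamma(\mathcal E_0)$. By compactness and the implicit function theorem, the regular solutions along them persist for small $\epsilon$ and undergo the same permutations. They give regular solutions of $\mathcal F_\epsilon$ along the image loops. These persist again when the image loops are moved slightly into the open set over which $\mathcal F_\epsilon$ gives a covering. The moved loops generate a subgroup of $\Gamma(\mathcal F_\epsilon)$ that preserves these $D(\mathcal E_0)$ solutions and acts on them as $\Gamma(\mathcal E_0)$.
\end{proof}

A morphism of complex varieties is a locally trivial topological fibration over a dense Zariski open set \cite[Corollaire 5.1]{Ve}. Hence the degree and the group of \eqref{E} are constant for generic $N$ in each of the two components of \eqref{N}. Changing the sign of a row of $N$ exchanges the components and leaves $\G$ unchanged. We may therefore denote the generic values by $D(\mu)$ and $\Gamma(\mu)$.

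By Lemma \ref{limit}, any particular $N$, and any limit system obtained as in that lemma, gives a lower bound for $D(\mu)$ and a subquotient of $\Gamma(\mu)$. A regular solution has $\prod h_i\neq0$, so $D(\mu)\ge1$ implies that a generic $N$ is admissible.

Write $\mu\oplus(0)$ and $\mu\oplus(m,-m)$ for $\mu$ with a new self-paired index, or a new pair of indices, inserted between $1$ and $n$. Two self-paired columns $n_\alpha,n_\beta$ can be traded for the pair $(n_\alpha\pm\sqrt{-1}\,n_\beta)/\sqrt2$ by a linear change of $x$. So this stays within the setting of Section 1.

\begin{lemma}\label{grow}
Let $m\ge1$. Each of the groups $\Gamma(\mu)$, $\Gamma(\mu\oplus(0))$, $\Gamma(\mu\oplus(m,-m))$ is a subquotient of the next, and
\[
D(\mu\oplus(0))\ge D(\mu),\qquad D(\mu\oplus(m,-m))\ge2m\,D(\mu\oplus(0)).
\]
\end{lemma}
\begin{proof}
Replace one row of $N$ by two copies of it, each divided by $\sqrt2$. Add a column of unit length orthogonal to the others, and set its coordinate equal to $0$. Repeating the corresponding $u_i$ leaves the form $\langle\cdot,\cdot\rangle$ unchanged and turns regular solutions into regular solutions. This gives the first step.

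For the second, take a generic matrix for $\mu\oplus(0)$, with self-paired column $n_0$ and coordinate $x^0$. Add a zero row, with basis vector $e_*$, and replace $n_0$ by the columns
\[
n_+=n_0+\sqrt{-1}\,e_*,\qquad n_-=\tfrac12(-1)^m(n_0-\sqrt{-1}\,e_*)
\]
of weights $m$ and $-m$. Write the coefficient of $n_+$ in $Q$ as $S(\epsilon t)$, where $S(v)=av^m+\cdots$ and $a$ is a rescaling of $x^+$. Put $u_*=v_*/\epsilon$ and $a'=\epsilon^m(m-1)!\,x^-$, and use the test vectors $n_+\epsilon^{j+1}t^j$ in \eqref{E}. As $\epsilon\to0$ we obtain the old system with $x^0=-S(0)$, together with
\[
S(v_*)=0,\qquad\int_0^{v_*}S(v)v^jdv=a'\delta_{j,m-1}\quad(0\le j<m).
\]
Let $L_j$ be the Legendre polynomials for $[0,1]$ with $L_j(1)=1$, and let $J$ be the monic multiple of $L_m-L_{m-1}$. The numbers $J(0)$, $J'(1)$ and $\int_0^1Jv^{m-1}dv$ are nonzero. Take $a'=a\int_0^1Jv^{m-1}dv$. For $a\ne0$ the solutions of the new equations are $S=av_*^mJ(v/v_*)$ with $v_*^{2m}=1$, and they are regular. The limit therefore consists of $2m$ copies of the old system, with $x^0=\pm aJ(0)$.
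\end{proof}

For $\mu_1=0$ we need two further nonsolvable cases.

\begin{lemma}\label{zero}
The group $\Gamma(\mu)$ is not solvable for $\mu=(0,m,-m,0)$ with $m\ge2$, nor for $\mu=(0,1,1,1,-1,-1,-1,0)$.
\end{lemma}
\begin{proof}
In the first case choose a basis $a,d,a^*$ of $\C^3\subset\C^4$ with $a^Ta^*=d^Td=1$, all other products zero, and all $a_i\ne0$. With $\theta=\epsilon^{2m-1}$ and $e=e_4-\theta a^*$, the columns
\[
n_1=-\epsilon(e+\sqrt{-1}\,d),\quad n_2=a+\theta e_4-\tfrac12\theta^2a^*,\quad n_3=(-1)^ma^*,\quad n_4=-\frac{e-\sqrt{-1}\,d}{2\epsilon}
\]
satisfy \eqref{N}. Restrict to $x^2=-m!$ and $x^1n_1+x^4n_4=yd$, with $y$ a parameter. Then $Q=n_1t-yd+n_2T(t)$, where $T=t^m+T_{m-1}t^{m-1}+\cdots$. For $i\le3$ we have $Q_i\to a_iT-d_iy$ as $\epsilon\to0$, while
\[
\epsilon\,Q_4(v/\epsilon^2)=v^m-v+\epsilon^2T_{m-1}v^{m-1}+O(\epsilon^4).
\]
Put $u_4=\epsilon^{-2}+w$. The equation $\epsilon^{-1}Q_4(u_4)=0$ tends to $(m-1)w+T_{m-1}=0$, which determines $w$. The fourth component contributes to $\langle Q,n_2t^j\rangle$ the amount
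\[
\epsilon^{2(m-2-j)}\left(\frac1{m+j+1}-\frac1{j+2}+\frac{\epsilon^2T_{m-1}}{m+j}+O(\epsilon^4)\right).
\]
Choose $x^3$ so as to cancel the divergent constant for $j=m-1$. Put
\[
M_j=\sum_{i\le3}a_i\int_0^{u_i}(a_iT-d_iy)\,t^jdt,\qquad\gamma=\frac{m-1}{m(2m-1)}.
\]
The remaining limit equations are
\begin{equation}\label{lim}
a_iT(u_i)=d_iy\quad(i\le3),\qquad M_j=\gamma\,\delta_{j,m-2}\quad(j\le m-2),
\end{equation}
and $M_{m-1}+T_{m-1}/(2m-1)=0$.

The translation $u_i\mapsto u_i+\delta$, $T(t)\mapsto T(t-\delta)$ preserves \eqref{lim}. It adds $\delta\big((m-1)\gamma-\frac m{2m-1}\big)=-\delta/m$ to the left side of the last equation. That equation therefore cuts each translation orbit once and transversally, and may be replaced by $T_{m-1}=0$. With $T=m!\,R$, what remains is \eqref{E} for $(k,0,-k)$, $k=m-1$, on a line $x^1=0$, $x^3={\rm const}\ne0$. Its covering is the pullback of $s\mapsto X(s)$ by $X={\rm const}\cdot y^{2k+1}$. Its group is thus a normal subgroup, with cyclic quotient, of the group of Theorem \ref{three}. So it is not solvable.

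In the second case index the rows by $\sigma\in\{\pm1\}^3$, put $\omega=\sigma_1\sigma_2\sigma_3$, and choose $a_\sigma$ with $a_\sigma^2=\omega/8$. For a function $f(\sigma)$ let $[f]=(a_\sigma f(\sigma))_\sigma$. Take $n_1=[1]$ and $n_8=[\omega]$, with columns $[\sigma_j]$ of weight $1$ and partners $-[\omega\sigma_j]$. Let $p_j$ be the coordinates of these partners. Put $x^8=1$ and set the remaining coordinates equal to $0$. Then $Q=[t-\omega-\sum q_j\sigma_j]$, and eliminating $u$ gives
\[
\G=\tfrac16+q_1q_2q_3+\tfrac12\sum q_j^2-\sum p_jq_j .
\]
For generic $p$ the critical points correspond to the roots of
\[
p_3=q_3+\frac{(p_1+p_2)^2}{4(1+q_3)^2}-\frac{(p_1-p_2)^2}{4(1-q_3)^2},
\]
so the group is transitive of degree $5$. For $p_1=p_2$, the critical points with $q_1=q_2$ are generically regular and form the connected triple covering $p_3=q_3+p_1^2/(1+q_3)^2$. By Lemma \ref{limit} the order of the group is divisible by $3$. But a solvable transitive subgroup of $S_5$ has order dividing $20$.
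\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
By inversion we may take $\mu_1=k\ge0$. For $n=2$, translation invariance and homogeneity give $x^2={\rm const}\cdot(u_1-u_2)^{2k+1}$ and $\C(u)=\C(x^1,u_1-u_2)$. So $\Gamma$ is cyclic of order $2k+1$. Lemma \ref{grow} then gives, for every $n$,
\begin{equation}\label{lower}
D(\mu)\ge(2k+1)\prod_{1<\alpha<n,\ \mu_\alpha>0}2\mu_\alpha .
\end{equation}
In particular a generic $N$ is admissible.

Suppose that $k=0$ and all $|\mu_\alpha|\le1$, with $r$ entries equal to $1$. Then $q$ is a constant vector in a space of dimension $r$, and $Q=at-y+q$ with
\[
a=n_1-\sum_{\mu_\alpha=1}x^\alpha n_\alpha,\qquad y=\sum_{\mu_\alpha=0}x^\alpha n_\alpha .
\]
Eliminating $u$ leaves the cubic $\sum_i(y_i-q_i)^3/(6a_i)+\ell(q)$. By B\'ezout's theorem $D\le2^r$. So $F$ is rational for $r=0$ and can be expressed by radicals for $r\le2$. By \eqref{lower}, $\mu=0$ is the only rational case with $k\ge0$.

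Every remaining $\mu$ is obtained by the steps of Lemma \ref{grow} from a nonsolvable case. If $k\ge1$ and $n\ge3$, start from $(k,0,-k)$ and use Theorem \ref{three}. If $k=0$ and $\sum\mu_\alpha^2>4$, then some entry is at least $2$ or at least three entries equal $1$, and Lemma \ref{zero} applies.
\end{proof}

It remains to prove the last assertion of Theorem \ref{main}(c). Let $n\ge3$ and all $b_i\ne0$. After renumbering the rows, $b_1+b_2\ne0$. Embed $\C^3$ isometrically in $\C^n$ by fixing $e_1,e_2$ and sending $e_3$ to a multiple of $(0,0,n_{31},\dots,n_{n1})^T$. The image contains $n_1$. This embedding carries the regular solutions of the three-dimensional system with $b=(b_1,b_2,-b_1-b_2)$ to regular solutions with $u_3=\dots=u_n$, over a linear subspace of the $x$-space. Theorem \ref{three} and Lemma \ref{limit} show that $\Gamma$ is not solvable.

\section{An example}

We return to the example $\mu=(2,0,-2)$ of \cite{AL}. By Theorem \ref{crit}, $F(x^1,x^2,x^3)$ is the critical value, with respect to $q_0,q_1,u_1,u_2,u_3$, of
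\[
x^3q_1+\frac12\sum_{i=1}^3\int_0^{u_i}\left(n_{i1}\Big(\frac{t^3}6-\frac{x^1t^2}2+q_1t+q_0\Big)-n_{i2}x^2\right)^2dt .
\]
The inversion of $x(u)$ reduces to a single equation. In the notation $w_\alpha^{(j)}=\frac1j\sum_iu_i^jn_{i\alpha}n_{i1}$ of \cite{AL} we have $\nu(t^j)=w_1^{(j+1)}$ and
\[
\chi=\det\begin{pmatrix}w_1^{(1)}&w_1^{(2)}&w_1^{(3)}\\ w_1^{(2)}&w_1^{(3)}&w_1^{(4)}\\ w_2^{(1)}&w_2^{(2)}&w_2^{(3)}\end{pmatrix},\qquad x^2=\frac{\chi}{2\tau_2},\qquad x^3=\frac{\tau_3}{4\tau_2},
\]
where $\tau_2,\tau_3$ are the Hankel determinants of Section 3. Evaluate $\chi,\tau_2,\tau_3$ at $u=(s,1,0)$. Then $s$ satisfies the irreducible equation of degree $35$
\begin{equation}\label{35}
2\,(x^3)^3\chi(s)^5=(x^2)^5\,\tau_2(s)^2\,\tau_3(s)^3 ,
\end{equation}
and $\C(x,s)=\C(x,F)=\C(u)$. By Theorem \ref{three} this equation is not solvable by radicals for any admissible $N$.

To find its group for generic $N$ we parametrize the critical points of $X$. Take
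\[
\begin{gathered}
\pi=t(t-2),\qquad u=(3+\omega,\ 3+\omega^{-1},\ 0),\\
b_1=(3\omega+1)^2,\qquad b_2=-\omega^4(\omega+3)^2,\qquad b_3=(\omega-1)(\omega+1)^3(\omega^2+4\omega+1).
\end{gathered}
\]
Direct integration gives $\nu(\pi)=\nu(t\pi)=0$ and, with $y$ as in \eqref{y},
\[
y=-\frac1{6\omega^3},\qquad\xi=\frac{(3\omega+1)^2(\omega+3)^2(\omega-1)(\omega+1)^3}{5\omega}.
\]
If $b_1b_2b_3\ne0$, then $\tau_2\ne0$ by \eqref{hx} and Lemma \ref{poles}. Since $h_3=0$, this is a critical point of $X$. The corresponding value of $Z=6^55^{-3}(b_1b_2b_3)^3y^5/\xi^3$ is
\[
Z=(\omega^2+4\omega+1)^3 .
\]
The quantity $Z$ is proportional to $X$ and homogeneous of degree $1$ in $b$. So these critical values form a plane curve $C_3$, the image of $\omega\mapsto(b_1:b_2:Z)$.

This parametrization is birational. Indeed, $\omega=1$ is a simple zero of $b_3$, with $Z/b_1=27/2$, while at the other zeros of $b_3$ this ratio is $-2$ or $0$. Hence $C_3$ has six distinct points over a generic ratio $b_1:b_2$. Cyclic relabelling gives curves $C_1$ and $C_2$. The three curves are distinct, since $C_i$ meets the line $Z=0$ only where $b_i=0$. So for all but finitely many ratios $b_1:b_2$, the function $X$ has $18$ distinct critical values in $\C^*$. By \eqref{rho} there are no others in $\C^*$, and the local monodromy at each is a transposition.

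The conjugates of these transpositions generate a normal subgroup of $\Gamma$. Its orbits give a decomposition $X=Y\circ W$ with $\rho(Y)=0$. Then $Y$ has a single pole, whose order $\deg Y$ divides both $2$ and $3$. So $\deg Y=1$ and the subgroup is transitive. A transitive group generated by transpositions is the full symmetric group. Hence \eqref{35} has Galois group $S_{35}$, which proves Theorem \ref{main}(d).

Two questions are not settled here. We have no closed formula for $D(\mu)$ for general $\mu$, only the bound \eqref{lower}. Outside the family in Theorem \ref{main}(c) and its inversions, we have not classified the special matrices $N$ for which a generically nonsolvable group becomes solvable.

\end{document}
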